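# Half-Integral Forest-BCR beyond Projected Density: Moats, Hypertrees, and a Tight Bound of 4/3

Claude

*Autonomous unpublished manuscript*

## Abstract

We round half-integral feasible points of the bidirected cut relaxation for Steiner Forest (Forest-BCR). Byrka, Grandoni, and Traub obtained the factor $16/9$ by contracting densest subgraphs. Alimi improved this to $8/5$ and showed that the underlying density bound is tight. We replace density by arguments that depend on how demands are assigned to roots.

Call a root *mixed* if it receives one demand with value $1$ and another with value $1/2$. We prove three results.

- Without mixed roots, we round with factor $36/25$. This covers the family on which the density bound is tight.
- If every demand is assigned integrally, as in Steiner Tree, we round with factor $4-4\ln2<1.228$.
- On unit-cost graphs in which every vertex is a terminal, the half-integral rounding gap is exactly $4/3$, with mixed roots allowed. This raises the general lower bound from $5/4$ to $4/3$.

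We do not determine the gap for mixed roots under arbitrary costs.

## 1 Introduction

An instance of *Steiner Forest* consists of a graph with nonnegative edge costs and a list of vertex pairs, called demands. We seek a cheapest edge set that connects each pair. The primal–dual method achieves factor $2$ [AKR95, GW95]. Ahmadi et al. broke this barrier [AGHJM25b], and Gupta and Traub reached $1.994$ [GT26].

Less is known relative to linear programs. For Steiner Tree, the bidirected cut relaxation has integrality gap below $2$ [BGT24], and at most $1.898$ [PT26]. Byrka, Grandoni, and Traub [BGT25] studied its extension Forest-BCR, in which demands are assigned fractionally to roots. They showed that its gap is at least $3/2$ and that half-integral points can be rounded with factor $16/9$.

The *half-integral rounding gap* is the supremum of $\mathrm{OPT}/c(x)$ over half-integral feasible points $(x,z)$ with $c(x)>0$. Alimi [Ali26] placed it between $5/4$ and $8/5$. He also showed that the density bound behind $8/5$ cannot be improved, and suggested root-aware certificates as a way forward.

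### 1.1 Main results and structural idea

In a half-integral point, each demand is either assigned to one root with value $1$ or split evenly between two roots. A root that receives a demand is a *unit root* if all its positive assignments equal $1$. It is a *split root* if they all equal $1/2$, and a *mixed root* otherwise. All algorithms below are deterministic and run in polynomial time.

**Theorem 1.1.** Given a half-integral feasible point without mixed roots, one can compute a Steiner forest of cost at most $\frac{36}{25}\,c(x)$.

**Theorem 1.2.** Given a half-integral feasible point with $z$ integral, one can compute a Steiner forest of cost at most $(4-4\ln 2)\,c(x)$.

**Theorem 1.3.** Suppose all edges have cost one and there are $s$ Steiner vertices. Given any half-integral feasible point, one can compute a Steiner forest of cost at most $\frac43c(x)+\frac s3$. On unit-cost instances with $s=0$, the half-integral rounding gap is exactly $4/3$.

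Since $4-4\ln2<4/3$, half-integral points of Forest-BCR are strictly harder to round than half-integral points of the Steiner Tree relaxation.

Each theorem rests on one structural observation.

- Split roots form a family of forests that connects every demand twice. If this family crosses a primal–dual moat fewer than four times, then buying some of the forests makes a crossing edge of another one unnecessary.
- In a minimal layer of a unit root, every vertex with two outgoing arcs has two arc-disjoint paths to the root. Declaring these vertices terminals costs nothing and makes the layer hypergraphic.
- In a connected system of roots, there is at most one more half-unit of root assignment than there are groups of demands, up to a correction paid for by extra arcs.

### 1.2 Why the ratio is 36/25

Let $C\le2c(x)$ be the total cost of the forests supplied by the split roots, and put $\psi=18/25$. We compare two options. The first is the primal–dual solution. The second buys each forest with probability $3/8$, discards edges that are no longer needed, and recurses at price $\psi$ per unit of remaining cost.

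Add the excesses of the two options over $\psi C$, with weights $1$ and $44/21$. A moat crossed $q$ times then contributes
$$2-\frac q2-\frac{44}{21}\cdot(\text{expected saving at the moat}).$$
This is nonpositive for $q\ge4$. Only a few configurations have $q\le3$, and in each the saving is large enough. So one of the options costs at most $\psi C\le\frac{36}{25}c(x)$.

### 1.3 Relation to previous proofs

Comparing the primal–dual solution with a recursive call, in which singly crossed moats lose their edge, is an idea of Ahmadi et al. [AGHJM24, AGHJM25a]. It also underlies the autarkic pairs of [AGHJM25b, GT26]. We apply it to the LP point instead of an optimal forest. The classification of moats and the simultaneous purchase of several forests are new.

The rounding in Section 4 follows Goemans, Olver, Rothvoß, and Zenklusen [GORZ12], with the random witness trees of Byrka, Grandoni, Rothvoß, and Sanità [BGRS13]. The exchange lemma there is from [GORZ12], and we include a proof. The degree property of minimal layers goes back to Lovász [Lov73], and the splitting into trees parallels the subtree decomposition in network coding [FS06]. Our contributions are the reduction of half-integral layers to this setting and a potential adapted to denominator two.

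### 1.4 What is proved here, and what is not

The natural goal is the exact gap of Forest-BCR, or at least its exact half-integral gap. We fall short of both. The value $4/3$ is proved exact only for unit costs without Steiner vertices. For arbitrary costs we improve on $8/5$ only when no root is mixed. Section 6 describes the obstacle.

### 1.5 Organization

Section 2 fixes notation. Section 3 rounds split roots. Section 4 rounds unit roots and completes Theorems 1.1 and 1.2. Section 5 proves the tight bounds.

## 2 Forest-BCR, double covers, and moats

### 2.1 The relaxation

Let $G=(V,E)$ have rational costs $c\ge0$, and let $\mathcal P$ be the list of demands. Endpoints of demands are *terminals*. The other vertices are *Steiner vertices*. Replace each edge by two opposite arcs of the same cost. Forest-BCR minimizes $c(x)=\sum_r\sum_a c_a x^r_a$ over $x,z\ge0$ subject to
$$\sum_{r\in V}z^r_P=1\quad(P\in\mathcal P),$$
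$$x^r(\delta^+(S))\ge z^r_P\quad(r\in V,\ P\in\mathcal P,\ S\subseteq V\setminus\{r\},\ S\cap P\ne\varnothing).$$
We may assume $x\le1$.

For a half-integral point, the *layer* $D_r$ is the digraph with $2x^r_a$ copies of each arc $a$. It costs $2c(x^r)$. By Menger's theorem, each $v\in P\setminus\{r\}$ has $2z^r_P$ arc-disjoint paths to $r$ in $D_r$.

### 2.2 Double covers

A *double cover* is a family $(F_i,\mathcal P_i)_{i\in I}$ with two properties. Each $F_i\subseteq E$ is a forest connecting every demand in $\mathcal P_i\subseteq\mathcal P$. Each demand belongs to $\mathcal P_i$ for exactly two indices $i$. The cost of the cover is $C=\sum_i c(F_i)$.

### 2.3 Moats

A set $S\subseteq V$ *separates* a demand if it contains exactly one of its endpoints.

**Lemma 2.1** ([AKR95, GW95]). In polynomial time one can compute a Steiner forest $F^\circ$ and polynomially many values $y_S>0$, each on a set that separates some demand, such that
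$$c(F^\circ)\le2\sum_S y_S\qquad\text{and}\qquad\sum_{S:\,e\in\delta(S)}y_S\le c(e)\quad(e\in E).$$

We call the sets with $y_S>0$ *moats*.

## 3 Moat signatures and double covers

**Theorem 3.1.** Given a double cover of cost $C$, one can compute a Steiner forest of cost at most $\frac{18}{25}C$.

Throughout this section,
$$\psi=\frac{18}{25},\qquad p=\frac38,\qquad\nu=\frac{44}{21}.$$
These satisfy
$$\psi-\nu p(1-\psi)=\tfrac12.\tag{3.1}$$

### 3.1 Buying part of the cover

Let $J\subseteq I$, and let $\prec$ be a linear order on $I$. The *purchase* $(J,\prec)$ does the following.

- For $i\in J$, it buys the paths in $F_i$ of all demands in $\mathcal P_i$ whose other index is not an earlier member of $J$. This connects every demand that has an index in $J$.
- For $i\notin J$, it keeps only the paths in $F_i$ of demands with no index in $J$. This gives a double cover of the remaining demands, indexed by $I\setminus J$.

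The *value* of the purchase is the cost of the paths bought, summed over $i\in J$ with each edge of $F_i$ counted once, plus $\psi$ times the cost of the remaining cover.

For a moat $S$, put $q_S=\sum_i|F_i\cap\delta(S)|$. Lemma 2.1 gives
$$C\ge\sum_S q_S\,y_S.\tag{3.2}$$

The *signature* $H_S$ is the graph with an edge $ij$ whenever $S$ separates a demand whose indices are $i$ and $j$. Its vertices are the endpoints of these edges. If $i$ is a vertex of $H_S$, then $F_i$ crosses $S$. Hence $2\le|V(H_S)|\le q_S$.

Suppose $q_S\le3$, the index $i$ is a vertex of $H_S$, and $F_i$ crosses $S$ exactly once. Define
$$\kappa(S,i)=\begin{cases}\psi&\text{if } i\notin J\text{ and all neighbors of }i\text{ in }H_S\text{ lie in }J,\\ 1&\text{if } i\in J\text{ and all neighbors of }i\text{ in }H_S\text{ lie in }J\text{ and precede }i,\\0&\text{otherwise.}\end{cases}$$
For all other pairs $(S,i)$ set $\kappa(S,i)=0$. Put $\kappa_S=\sum_i\kappa(S,i)$.

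**Lemma 3.2 (Savings).** The value of the purchase is at most
$$\Phi(J,\prec):=\sum_{i\in J}c(F_i)+\psi\sum_{i\notin J}c(F_i)-\sum_S y_S\,\kappa_S.$$

*Proof.* Suppose $\kappa(S,i)>0$, and let $e$ be the only edge of $F_i$ in $\delta(S)$. A path in $F_i$ through $e$ crosses $S$ exactly once, so $S$ separates its endpoints. Thus every demand of $\mathcal P_i$ whose path uses $e$ has its other index among the neighbors of $i$ in $H_S$.

If $i\notin J$, then $e$ is dropped from $F_i$, which saves $\psi c(e)$. If $i\in J$, then $e$ is not bought for $i$, which saves $c(e)$. Several moats may claim the same edge of $F_i$, but their values $y_S$ sum to at most $c(e)$. ∎

### 3.2 The signature inequality

Put each index into $J$ independently with probability $p$. Independently of $J$, let $\prec$ be a fixed order or its reverse, each with probability $1/2$.

**Lemma 3.3.** Every moat satisfies $\;q_S/2+\nu\,\mathbb E[\kappa_S]\ge2$.

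*Proof.* This is clear if $q_S\ge4$, so assume $q_S\le3$. Call a vertex $i$ of $H_S$ *pendant* if it has exactly one neighbor and $F_i$ crosses $S$ exactly once. For such a vertex,
$$\mathbb E[\kappa(S,i)]=\psi p(1-p)+\frac{p^2}{2}=\frac{153}{640},\qquad\text{and}\qquad\nu\cdot\frac{153}{640}=\frac{561}{1120}>\frac12.$$

If $q_S=2$, then $H_S$ has two vertices and both are pendant, so the claim holds.

Let $q_S=3$. We must show $\nu\,\mathbb E[\kappa_S]\ge1/2$. If $H_S$ has two vertices, one of them is pendant. If it has three, each of the three forests crosses $S$ once, and $H_S$ is a path or a triangle. A path has a pendant vertex.

It remains to treat the triangle. Here $\kappa_S=\psi$ when exactly two of its vertices lie in $J$, and $\kappa_S=1$ when all three do. Therefore
$$\mathbb E[\kappa_S]=3\psi p^2(1-p)+p^3=\frac{621}{2560},\qquad\text{and}\qquad\nu\cdot\frac{621}{2560}=\frac{2277}{4480}>\frac12.\qquad∎$$

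The triangle is the reason for buying several forests at once. The purchase of a single forest earns no credit at such a moat.

*Proof of Theorem 3.1.* We use induction on $|I|$. If there is no demand, return the empty forest. Otherwise compute $F^\circ$ and $y$ by Lemma 2.1. We have
$$\mathbb E[\Phi]=\psi C+p(1-\psi)C-\sum_S y_S\,\mathbb E[\kappa_S].$$
Using (3.1), then (3.2), and then Lemma 3.3,
$$\begin{aligned}\bigl(c(F^\circ)-\psi C\bigr)+\nu\bigl(\mathbb E[\Phi]-\psi C\bigr)&\le2\sum_S y_S-\frac C2-\nu\sum_S y_S\,\mathbb E[\kappa_S]\\&\le\sum_S y_S\Bigl(2-\frac{q_S}2-\nu\,\mathbb E[\kappa_S]\Bigr)\ \le\ 0.\end{aligned}$$

If $c(F^\circ)\le\psi C$, return $F^\circ$. Otherwise $\mathbb E[\Phi]<\psi C$. Each $\kappa_S$ depends only on the order and on the membership of at most three indices in $J$. So the method of conditional expectations finds $(J,\prec)$ with $\Phi(J,\prec)<\psi C$ in polynomial time.

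The set $J$ is nonempty, because $\Phi(\varnothing,\prec)=\psi C$. Make this purchase, recurse on the remaining cover, and delete cycles from the union. By induction and Lemma 3.2, the total cost is at most $\psi C$. ∎

## 4 Unit roots and hypertrees

We prove the following statement about a single layer.

**Theorem 4.1.** Let $D$ be a digraph with nonnegative arc costs in which every vertex of a set $R$ has two arc-disjoint paths to a vertex $r\notin R$. One can compute a tree in the underlying undirected graph that contains $R\cup\{r\}$ and costs at most $(2-2\ln2)\,c(D)$.

### 4.1 Minimal layers are hypergraphic

Delete arcs until $D$ is minimal with this property. Then no arc leaves $r$, and every arc lies on a path from $R$ to $r$. Write $d^+(X)$ for the number of arcs leaving $X$. For $v\ne r$, let $\lambda(v)$ be the maximum number of arc-disjoint $v$–$r$ paths.

**Lemma 4.2.** Every $v\ne r$ has outdegree $\min\{2,\lambda(v)\}$.

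*Proof.* Put $k=\min\{2,\lambda(v)\}$. Clearly $d^+(v)\ge k$. Suppose $d^+(v)>k$.

By minimality, every arc $a$ leaves a set $S_a$ that meets $R$, avoids $r$, and has $d^+(S_a)=2$. There is a set $X$ with $v\in X$, $r\notin X$ and $d^+(X)=k$. If $k=2$, take $S_a$ for an arc $a$ leaving $v$. Otherwise take a minimum cut. Choose such a set $X$ inclusionwise minimal.

Since $d^+(v)>k$, some arc $a=(v,w)$ has $w\in X$. The set $X\cup S_a$ meets $R$ and avoids $r$. Submodularity therefore gives $d^+(X\cap S_a)\le k+2-2=k$. The set $X\cap S_a$ contains $v$, so equality holds. It does not contain $w$, which contradicts the minimality of $X$. ∎

Let $N$ consist of $r$ and all vertices with $\lambda(v)\ge2$, and call its elements *nodes*. Then $R\subseteq N$. Every other non-isolated vertex has exactly one outgoing arc, and following these arcs leads to a node.

Each arc thus has a unique forward continuation that ends with an arc entering a node. Group the arcs by this last arc, and call each group a *region*. The head of the last arc is the *sink* of the region. The nodes that are tails of its arcs are its *sources*.

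The two arc-disjoint simple paths from a node $v\ne r$ begin with its two outgoing arcs. So these arcs lie in different regions, and neither region has sink $v$. Consequently each region is a tree whose leaves are its sources and its sink. Every node other than $r$ is a source of exactly two regions.

Call a family $\mathcal H$ of subsets of $N$, repetitions allowed, *tight* if
$$\sum_{Q\in\mathcal H}(|Q\cap S|-1)^+\le2(|S|-1)\qquad(\varnothing\ne S\subseteq N),\tag{4.1}$$
with equality for $S=N$.

**Lemma 4.3.** The node sets of the regions form a tight family.

*Proof.* The left side of (4.1) equals $2|S\setminus\{r\}|$ minus the number of regions that have a source in $S$ and their sink outside $S$. This settles the case $r\in S$, and gives equality for $S=N$.

If $r\notin S$, take two arc-disjoint paths from a node of $S$ to $r$. Each traverses a region from a source in $S$ to a sink outside $S$. These two regions differ, since a region has only one last arc. ∎

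Suppose $\mathcal H$ is tight and $N$ is partitioned into $k$ parts. Let $k(Q)$ be the number of parts that $Q$ meets. Subtracting (4.1) for all parts from the equality for $N$ gives
$$\sum_{Q\in\mathcal H}(k(Q)-1)\ge2(k-1).\tag{4.2}$$

### 4.2 The exchange lemma

Let $\mathcal H$ be tight. Equip each $Q\in\mathcal H$ with a tree $W_Q$ on vertex set $Q$, and let $W$ be the disjoint union of these trees. For $B\subseteq W$, let $\mathcal H-B$ be the family of vertex sets of the components of the forests $W_Q-B$.

**Lemma 4.4** ([GORZ12]). Given weights $w\ge0$ on $W$, one can compute sets $B_Q$ with $W_Q\subseteq B_Q\subseteq W$ such that the following hold.

1. Every member of $\mathcal H-B_Q$ has at most one node in $Q$, and contracting $Q$ turns $\mathcal H-B_Q$ into a tight family.
2. $\sum_Q w(B_Q)\ge2\,w(W)$.

*Proof.* For $F\subseteq W$ and nonempty $S\subseteq N$, put
$$h_F(S)=2(|S|-1)-\sum_{A\in\mathcal H-F}(|A\cap S|-1)^+,\qquad\rho_Q(F)=\min_{S\supseteq Q}h_F(S).$$
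The function $h_F$ is nonnegative, vanishes on singletons, and is submodular on intersecting pairs. Also $h_F(N)=|F|$.

*Step 1: $\rho_Q$ is a matroid rank function.* We have $\rho_Q(\varnothing)=0$, and adding an edge to $F$ raises $\rho_Q$ by $0$ or $1$.

For submodularity, view $W$ as a forest on disjoint copies of the nodes, and let $\hat S$ be the set of all copies of nodes in $S$. Counting components gives
$$h_F(S)=\min_{U\supseteq\hat S}\Bigl(2(|S|-1)+|U|-|\hat S|-|W[U]\setminus F|\Bigr).$$
Let $(S,U)$ and $(S',U')$ attain $\rho_Q(F)$ and $\rho_Q(F')$. Use $(S\cup S',U\cup U')$ for $F\cap F'$, and $(S\cap S',U\cap U')$ for $F\cup F'$. All terms but the last are modular. The last terms count edge sets that contain the union and the intersection, respectively, of $W[U]\setminus F$ and $W[U']\setminus F'$. So $\rho_Q$ is submodular.

*Step 2: every basis satisfies property 1.* A basis $B$ has size $\rho_Q(W)=2(|Q|-1)$, and $h_B(S)\ge2(|Q|-1)$ for all $S\supseteq Q$. Taking $S=Q$ shows that no member of $\mathcal H-B$ has two nodes in $Q$. In particular $W_Q\subseteq B$.

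The inequalities for $S\supseteq Q$ become (4.1) for the sets containing the contracted node, with equality for $S=N$. The other inequalities are inherited from $\mathcal H$.

*Step 3: $\sum_Q\rho_Q(F)\ge2|F|$.* We show that
$$\sum_{Q\in\mathcal H}\min_{S\supseteq Q}h(S)\ge2h(N)$$
for every nonnegative function $h$ that vanishes on singletons and is submodular on intersecting pairs.

The maximal sets with $h=0$ partition $N$. We use induction on their number $k$. The case $k=1$ is trivial. Otherwise let $Z$ contain one node from each part. Let $\mu>0$ be the minimum of $h(S)/(|S\cap Z|-1)$ over unions $S$ of at least two parts. Define
$$h'(S)=h(S)-\mu\,(|S\cap Z|-1)^+.$$

The function $h'$ is submodular on intersecting pairs and agrees with $h$ on subsets of parts. Hence adding to $S$ a part that meets $S$ increases neither $h$ nor $h'$. It follows that $h'\ge0$, and that the minima in question are attained at unions of parts. Therefore
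$$\min_{S\supseteq Q}h(S)\ge\min_{S\supseteq Q}h'(S)+\mu\,(k(Q)-1).$$
The function $h'$ has fewer maximal zero sets than $h$. By induction and (4.2), the sum over $Q$ is at least $2h'(N)+2\mu(k-1)=2h(N)$.

*Conclusion.* Let $B_Q$ be a basis of maximum weight. The greedy algorithm finds it, with $\rho_Q$ evaluated by submodular minimization [Sch00]. Its weight is $\int_0^\infty\rho_Q(\{f:w(f)>t\})\,dt$, so Step 3 gives property 2. ∎

### 4.3 A potential for denominator two

Root each region at its sink. Suppress vertices of degree two and insert zero-cost edges, so that every inner vertex has two children. At each inner vertex, mark one of the two child edges uniformly and independently.

Contracting the marked edges yields a tree $W_Q$ on the node set $Q$ of the region. We call its edges *witnesses*. Each witness stands for the path in the region between its endpoints. Let $m_e$ be the number of witnesses whose path contains the edge $e$.

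An unmarked edge has $m_e=1$. For a marked edge, $m_e-1$ is the length of the run of marked edges that starts at $e$ and continues toward the sink. All witnesses of a marked edge share an endpoint, namely the leaf reached by following marked edges downward.

It follows that $\Pr[m_e\ge j]\le2^{1-j}$. For the potential
$$\Psi=\sum_e c(e)\,\frac{m_e}{m_e+1}$$
we obtain
$$\mathbb E[\Psi]\le c(D)\sum_{j\ge1}2^{-j}\frac j{j+1}=(2-2\ln2)\,c(D).\tag{4.3}$$
By conditional expectations, fix a marking for which $\Psi$ is at most this bound.

*Proof of Theorem 4.1.* We maintain a tight family $\mathcal H$ whose trees consist of the surviving witnesses. The numbers $m_e$ count surviving witnesses only, and sums over $e$ range over edges with $m_e\ge1$. Singleton members of $\mathcal H$ are discarded.

Let $E_Q$ be the union of the paths of the witnesses in $W_Q$. All witnesses of an edge share an endpoint, so they lie in one tree $W_Q$. Hence the sets $E_Q$ are disjoint.

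Give a witness $f$ the weight
$$w(f)=\sum_{e\text{ on the path of }f}\frac{c(e)}{m_e(m_e+1)}.$$
Then $w(W)=\sum_e c(e)/(m_e+1)$. Apply Lemma 4.4, and consider the move that buys $E_Q$, deletes $B_Q$, and contracts $Q$. The family stays tight.

The edges of $E_Q$ lose all their witnesses. Since $m/(m+1)$ is concave, any other edge loses at least $c(e)/(m_e(m_e+1))$ of its potential per deleted witness. So $\Psi$ drops by at least
$$\Delta_Q=\sum_{e\in E_Q}c(e)\frac{m_e}{m_e+1}+w(B_Q)-w(W_Q).$$
Summing over $Q$ and using Lemma 4.4,
$$\sum_Q\Delta_Q\ge\Psi+2w(W)-w(W)=\sum_e c(e)=\sum_Q c(E_Q).$$
Hence some $Q$ has $c(E_Q)\le\Delta_Q$, and we make that move.

After fewer than $|N|$ moves a single node remains. The edges bought connect $N$, and their cost is at most the initial potential. Now apply (4.3). ∎

*Proof of Theorem 1.2.* For each unit root $r$, apply Theorem 4.1 to $D_r$, where $R$ consists of the endpoints other than $r$ of the demands assigned to $r$. Since $c(D_r)=2c(x^r)$, the union of the trees costs at most $(4-4\ln2)\,c(x)$. ∎

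*Proof of Theorem 1.1.* Treat the unit roots as above, and note that $4-4\ln2<36/25$.

For a split root $r$, let $F_r$ be a maximal forest in the undirected graph underlying $D_r$. It connects all demands assigned to $r$ and costs at most $2c(x^r)$. No root is mixed, so each split demand is assigned to two split roots. These forests therefore form a double cover of the split demands, and Theorem 3.1 applies. ∎

## 5 The bound 4/3 is tight for unit costs

In this section every edge has cost one. There are $n$ terminals and $s$ Steiner vertices, and mixed roots are allowed.

### 5.1 Counting roots

A *group* is the vertex set of a connected component of the demand graph on the terminals. Each group has at least two vertices. Link two groups if some root receives a demand from both, and call the resulting connected components *systems*.

Fix a system $K$, and use the following notation.

- $T_K$ is its terminal set, and $n_K=|T_K|$.
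- $R_K$ is the set of roots that receive its demands.
- $V_K$ is the set of vertices that can reach $r$ in $D_r$ for some $r\in R_K$. It contains $T_K$, and $G[V_K]$ is connected.
- $s_K=|V_K\setminus T_K|$. These vertices may be terminals of other systems.
- $m_K$ is the total number of arcs in the layers $D_r$ with $r\in R_K$.

Distinct systems have disjoint root sets, so $\sum_K m_K\le2c(x)$.

**Lemma 5.1.** $m_K\ge\frac32n_K+s_K-1$.

*Proof.* Regard $\zeta_P=(2z_P^r)_r$ as a nonnegative integer vector with coordinate sum $\|\zeta_P\|=2$. Take coordinatewise maxima of these vectors: $\tau_v$ over the demands at a terminal $v$, $\tau_g$ over the demands in a group $g$, and $\tau_K$ over all demands of $K$.

In $D_r$, a terminal $v\ne r$ has outdegree at least $\tau_v^r$. Every vertex other than $r$ that can reach $r$ has outdegree at least one. Leaving out $r$ itself loses at most $\tau_K^r$. Hence
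$$m_K\ge\sum_{v\in T_K}\|\tau_v\|+s_K-\|\tau_K\|.\tag{5.1}$$

Order the vertices of a group $g$ so that each vertex $v$ after the first shares a demand $P$ with an earlier one. Both $\tau_v$ and the running maximum dominate $\zeta_P$. So $v$ raises the norm of the maximum by at most $\|\tau_v\|-2$. Thus
$$\|\tau_g\|\le2+\sum_{v\in g}(\|\tau_v\|-2).$$

Next order the groups so that each after the first shares a root with an earlier one. The same argument gives $\|\tau_K\|\le1+\sum_g(\|\tau_g\|-1)$. There are at most $n_K/2$ groups, so
$$\|\tau_K\|\le1+\frac{n_K}2+\sum_{v\in T_K}(\|\tau_v\|-2).$$
Substituting this into (5.1) proves the lemma. ∎

### 5.2 The rounding and the matching construction

*Proof of Theorem 1.3.* Let $F_1$ be a maximal forest of $G$. Let $F_2$ be the union of spanning trees of the graphs $G[V_K]$, with cycles deleted. Both are feasible. By Lemma 5.1,
$$\begin{aligned}\frac13|F_1|+\frac23|F_2|&\le\frac{n+s}3+\frac23\sum_K(n_K+s_K-1)\\&=\frac s3+\frac23\sum_K\Bigl(\frac32n_K+s_K-1\Bigr)\ \le\ \frac s3+\frac43c(x).\end{aligned}$$
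Return the cheaper of the two forests.

For the lower bound, fix $q\ge3$ and read indices modulo $q$. Take vertices $s_i,t_i,u_i,v_i$ and demands $\{s_i,t_i\}$ and $\{u_i,v_i\}$. The graph is the union of the paths
$$s_i\to u_i\to u_{i+1}\to t_i\qquad\text{and}\qquad s_i\to v_i\to v_{i+1}\to t_i.$$
In the layer of root $t_i$, give these six arcs value $1/2$. Assign $\{s_i,t_i\}$ to $t_i$, and split $\{u_i,v_i\}$ between $t_{i-1}$ and $t_i$. The displayed paths supply all required flows, so the point is feasible. It costs $3q$.

In a feasible forest, the component of $s_i$ and $t_i$ contains a neighbor of each. So it contains one of $u_i,v_i$ and one of $u_{i+1},v_{i+1}$, and hence all four. It follows that all $4q$ vertices lie in one component. The ratio is at least $(4q-1)/(3q)$, which tends to $4/3$. ∎

A similar count settles a special case for arbitrary fractional points.

**Proposition 5.2.** Consider unit-cost instances without Steiner vertices in which no demand joins two adjacent vertices. On this class, the integrality gap of Forest-BCR is exactly $3/2$.

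*Proof.* Fix a root $r$. Put $\tau_v=\max_{P\ni v}z_P^r$ and $\lambda=\max_P z^r_P$. The singleton cuts give $c(x^r)\ge\sum_v\tau_v-\lambda$.

Let $P$ attain $\lambda$. If $r\notin P$, both endpoints of $P$ have outflow at least $\lambda$. If $r\in P$, the other endpoint sends $\lambda$ units along paths of length at least two. In either case $c(x^r)\ge2\lambda$.

Twice the first inequality plus the second gives $3c(x^r)\ge2\sum_v\tau_v$. Summing over $r$ yields $3c(x)\ge2n$. So any maximal forest costs at most $\frac32c(x)$.

The lower bound is the instance of [BGT25]. It has vertices $s_i,v_i,t_i$ for $1\le i\le q$, all edges $s_iv_j$ and $v_jt_i$, and demands $\{s_i,t_i\}$ and $\{v_i,v_{i+1}\}$. Spread one unit from $s_i$ to the root $t_i$ evenly over the $v_j$, and assign each demand $\{v_j,v_{j+1}\}$ evenly to the roots $t_i$. This costs $2q$, while every feasible forest has $3q-1$ edges. ∎

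## 6 Conclusion

The barrier at $8/5$ concerns projected density, and root-aware rounding passes it in several settings. Split roots can be rounded with factor $36/25$ and unit roots with factor $4-4\ln2$. For unit costs without Steiner vertices, the exact half-integral gap is $4/3$.

Mixed roots are the remaining obstacle, and every root used in our $4/3$ construction is mixed. The two endpoints of a split demand may lie on different paths of a unit demand. The layer then need not decompose into two members of a double cover, and Lemma 3.2 no longer applies. We conjecture that the half-integral rounding gap is $4/3$ for arbitrary costs.
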